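\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\RE}{Re}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}

\begin{document}

\title[The Callias-type theorem in von Neumann algebras]{A direct proof of the Callias-type index theorem in von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
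A theorem of Braverman and Cecchini identifies the von Neumann index of a Callias-type operator on a complete manifold with the index of a Dirac operator on a compact hypersurface. We give a short direct proof. The two operators are placed on the diagonal of a $2\times2$ matrix, and an explicit relatively compact perturbation makes this matrix and its adjoint injective. The argument uses no cutting and pasting, no deformation of the metric and no $K$-theory, and it allows unbounded potentials. The $L^2$-index theorem for Callias-type operators follows.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Atiyah \cite{At} showed that an elliptic operator on a closed manifold has the same index as its lift to a Galois cover, once dimensions on the cover are measured by the trace of the group von Neumann algebra. Such a lift is one example of an operator with coefficients in a bundle of Hilbert modules over a von Neumann algebra. For the general theory on closed manifolds see Schick \cite{Sch}.

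On a non-compact manifold a Dirac operator $D$ need not be Fredholm. Callias \cite{Ca} discovered that $D+i\Phi$ is Fredholm for suitable potentials $\Phi$ on Euclidean space, and that its index can be read off on a large sphere. Braverman and Cecchini joined the two theories. They defined the von Neumann index of $D+i\Phi$ on a complete manifold in \cite{BC1} and computed it in \cite{BC2}. The purpose of this note is to simplify that computation.

\subsection{The Callias-type index theorem}
The theorem equates the index of $D+i\Phi$ with the index of a Dirac operator $D_{N+}$ on a compact hypersurface $N$. For bundles of finite rank, Anghel \cite{An} and Bunke \cite{Bu} proved it by using a relative index theorem to pass to a cylinder. Other proofs go through elliptic boundary problems \cite{Ra}, the Kasparov product \cite{Ku}, or the cobordism invariance of the index \cite{BS}.

The proof in \cite{BC2} follows Anghel and Bunke. It establishes a relative index theorem, deforms the metric, the connection and the potential, cuts and pastes twice, and separates variables. The versions for Hilbert $C^*$-modules due to Cecchini \cite{Ce} and van den Dungen \cite{vdD} combine a relative index theorem with $KK$-theory. Schulz-Baldes and Stoiber \cite{SS} use semifinite spectral flow to identify the index of $\kappa D+i\Phi$, for small $\kappa$, with an odd index pairing; descending to $N$ is then a further step.

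Our proof needs none of these tools and leaves the geometry of $M$ as it is. It consists of one construction and two estimates. Besides the facts needed to define the two indices, it quotes only the invariance of the index under compact perturbations and the spectrum of the harmonic oscillator.

\subsection{Sources of the method}
Concentrating solutions by means of a large potential is Witten's idea \cite{Wi}. The Gaussian embedding of sections over a submanifold comes from Bismut and Lebeau \cite{BL}; see also Maridakis \cite{Ma}. The closest precedent is Braverman's proof of cobordism invariance \cite{Br}, which has the same model operator and compares it with the given operator by counting small eigenvalues.

Here there may be no spectral gap at zero, and we replace the counting by a bordered operator, as in a Grushin problem \cite{SZ}. Coupling two Dirac operators and showing that the result has no kernel is also the strategy of \cite{AF,FM} for lattice and Wilson--Dirac operators. The contribution of this note is to make a single such operator carry the whole Callias-type theorem. A weighted identity, \eqref{E:weighted} below, lets us enlarge the potential on a compact set only, so its growth at infinity plays no role.

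\subsection{}
Section~\ref{S:main} contains the statements. In Section~\ref{S:coupled} we build the coupled operator and reduce the theorem to the vanishing of two kernels, which is proved in Section~\ref{S:vanishing}. Section~\ref{S:Gamma} treats Galois covers.

\section{The main results}\label{S:main}

We work in the setting of \cite{BC2}, except that $M$ need not be oriented or odd-dimensional.

\subsection{Callias-type operators}
Fix a von Neumann algebra $A$ with a finite faithful normal trace $\tau$, a complete Riemannian manifold $M$, and a Dirac $A$-Hilbert bundle $\Sigma\to M$ of finite type. Thus $\Sigma$ has a Clifford action $c:T^*M\to\End_A(\Sigma)$, with $c(\xi)^*=-c(\xi)$ and $c(\xi)^2=-|\xi|^2$, and a metric connection $\nabla$ obeying the Leibniz rule with respect to $c$. Connections and bundle maps are $A$-linear, and smoothness refers to the operator norm. Consider the Dirac operator
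\[
   D\ =\ \sum_j c(e^j)\nabla_{e_j}+V,\qquad V=V^*\in C^\infty(M,\End_A(\Sigma)).
\]

\begin{definition}
A smooth self-adjoint endomorphism $\Phi$ of $\Sigma$ is \emph{admissible} if it commutes with Clifford multiplication, so that $[D,\Phi]$ is a bundle map, and if
\begin{equation}\label{E:admissible}
   \Phi^2(x)\ \ge\ d+\|[D,\Phi](x)\|,\qquad x\in M\setminus K,
\end{equation}
for some $d>0$ and some compact set $K$, called an \emph{essential support} of $\Phi$.
\end{definition}

The associated Callias-type operator is
$B_\Phi=\left(\begin{smallmatrix}0&D-i\Phi\\ D+i\Phi&0\end{smallmatrix}\right)$.
By \cite[Theorems~2.3 and~2.19]{BC1}, the closures of $D\pm i\Phi$ on $C_c^\infty(M,\Sigma)$ are adjoint to each other and $\tau$-Fredholm. We denote operators and their closures by the same symbols, and put
\[
   \ind_\tau B_\Phi\ :=\ \dim_\tau\ker(D+i\Phi)-\dim_\tau\ker(D-i\Phi).
\]

\subsection{The operator on the hypersurface}
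Let $M=M_-\cup_NM_+$ be a partition along a closed hypersurface $N$, where $M_-$ is compact and has $K$ in its interior. Then $\Phi$ is invertible on $\Sigma_N:=\Sigma|_N$. Let $P$ be its positive spectral projection there, and let $E=\Sigma_{N+}$ be the image of $P$. Since $P$ commutes with $c$, the bundle $E$ is a Clifford module.

Let $\gamma$ be Clifford multiplication by the unit normal pointing into $M_+$. The involution $\alpha=-i\gamma$ defines a grading $E=E^+\oplus E^-$, with $\gamma=\pm i$ on $E^\pm$. Let
\[
   D_{N+}\ =\ \begin{pmatrix}0&D_{N+}^-\\ D_{N+}^+&0\end{pmatrix}
\]
be any odd, formally self-adjoint, $A$-linear first order differential operator on $E$ such that $[D_{N+},h]=c(dh)$ for all $h\in C^\infty(N)$. As $N$ is closed, $D_{N+}$ is essentially self-adjoint and $\tau$-Fredholm \cite{BC1,Sch}. Set $\ind_\tau D_{N+}:=\dim_\tau\ker D_{N+}^+-\dim_\tau\ker D_{N+}^-$.

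\begin{remark}
In \cite{BC2} the operators $D_{N+}^\pm$ are the components $E^\pm\to E^\mp$ of $\sum_j c(e^j)P\nabla_{e_j}$, where $e_j$ runs over an orthonormal frame of $N$. This is one of the choices allowed above. (The sum also has an even part, proportional to $\gamma$ times the mean curvature of $N$, which does not enter these components.)
\end{remark}

\begin{theorem}[Callias-type theorem, \cite{BC2}]\label{T:main}
For every admissible $\Phi$ and every partition as above,
\[
   \ind_\tau B_\Phi\ =\ \ind_\tau D_{N+}.
\]
\end{theorem}

\subsection{The $\Gamma$-index theorem}
Now let $A=\CC$ and let $\widetilde M\to M$ be a Galois cover with group $\Gamma$. A tilde denotes the lift of an object to the cover, and $\ind_\Gamma$ denotes the index formed with the $\Gamma$-dimensions of the $L^2$-kernels.

\begin{corollary}[\cite{BC2}]\label{C:Gamma}
The index $\ind_\Gamma\widetilde{B_\Phi}$ is well defined and equals $\ind B_\Phi$.
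\end{corollary}

\subsection{Idea of the proof}
Theorem~\ref{T:main} says that $(D+i\Phi)\oplus(-D_{N+}^-)$ has index zero. We change $\Phi$ on a compact set so that it becomes large except on $E$, where it crosses zero along $N$. Sections on which the new operator is small are then close to a Gaussian in the normal direction times a section over $N$. On sections of this form the operator acts almost like $D_{N+}$. We use the Gaussian to couple the two summands, and the coupling removes both kernels.

\section{The coupled operator}\label{S:coupled}

This section derives Theorem~\ref{T:main} from a vanishing statement, Proposition~\ref{P:vanishing}. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_X$ for the $L^2$ norm over a subset $X$.

\subsection{Standard facts}\label{SS:facts}
A bounded $A$-linear map of $A$-Hilbert spaces is \emph{$\tau$-compact} if it is a norm limit of such maps with ranges of finite $\tau$-dimension. Breuer's theorem (\cite{Bre}; see \cite[\S3]{CPRS} for maps between different spaces) states:
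\begin{quote}
\emph{Adding a $\tau$-compact operator to a bounded $\tau$-Fredholm operator preserves the $\tau$-Fredholm property and the $\tau$-index.}
\end{quote}
We apply it to closed operators by giving their domains the graph norm.

Since $D^2-\nabla^*\nabla$ has order at most one, integration by parts gives the elliptic estimate $\|u\|_{H^1}\le C(\|Du\|+\|u\|)$ for sections supported in a fixed compact set. The same holds for $D_{N+}$.

Rellich's lemma follows in the usual way: for $\phi\in C_c^\infty(M)$, the maps
\begin{equation}\label{E:Rellich}
   \phi:\Dom(D+i\Phi)\to L^2(M,\Sigma),\qquad \Dom D_{N+}\hookrightarrow L^2(N,E)
\end{equation}
are $\tau$-compact. Indeed, by the elliptic estimate and a partition of unity, each is a finite sum of maps that factor through an inclusion $H^1(\mathbb T^k)\otimes F\to L^2(\mathbb T^k)\otimes F$, where $\mathbb T^k$ is a torus and $F$ is a fiber. This inclusion is the norm limit of its Fourier truncations, and $\dim_\tau F<\infty$.

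\subsection{The collar}
Let $r$ be the signed distance to $N$, positive on $M_+$. For small $\delta>0$, normal geodesics identify $U=\{|r|\le\delta\}$ with $N\times[-\delta,\delta]$. Parallel transport along them identifies $\Sigma|_U$ with the pull-back of $\Sigma_N$, and so extends $P$ and $E$ to $U$. By the Leibniz rule, $P$ commutes with $c$ on all of $U$, and $c(dr)=\gamma$. Multiplying sections by the square root of the volume density, we identify $L^2(U,\Sigma)$ unitarily with $L^2\big([-\delta,\delta],L^2(N,\Sigma_N)\big)$. Then
\[
   D\ =\ \gamma\partial_r+D(r)\qquad\text{on }U,
\]
where $D(r)$ is a smooth family of first order operators on $N$. On sections of $E$ the operators $D(0)$ and $D_{N+}$ have the same principal symbol. By Taylor's formula and the elliptic estimate, there is therefore a constant $C_0$ with
\begin{equation}\label{E:collar}
   \big\|(D(r)-D_{N+})w\big\|\ \le\ C_0\|w\|+C_0|r|\,\|D_{N+}w\|,\qquad w\in C^\infty(N,E).
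\end{equation}
On $N$ we have $(2P-1)\Phi=|\Phi|\ge\sqrt d$. We shrink $\delta$, once and for all, so that
\begin{equation}\label{E:delta}
   C_0\delta\le\tfrac12\qquad\text{and}\qquad \RE\big((2P-1)\Phi\big)\ge\tfrac12\sqrt d\quad\text{on }U.
\end{equation}
Put $L:=M_-\cup U$. This is a compact set containing $K$.

\subsection{The new potential}
Choose smooth functions $\beta(r),\chi(r)$ with values in $[0,1]$, compactly supported in $(-\delta,\delta)$, such that $\chi=1$ near $0$ and $\beta=1$ on $\supp\chi$. Regard them as functions on $M$ and define
\[
   \Psi\ :=\ \beta\,\big(rP-(1-P)\big)\ +\ (1-\beta)\cdot
   \begin{cases}-1&\text{on }M_-,\\ \ \ \Phi&\text{on }M_+.\end{cases}
\]
This is a smooth self-adjoint endomorphism. It commutes with $c$ and equals $\Phi$ outside $L$.

It is also invertible at every point of $L\setminus N$. Indeed, on $M_-\setminus N$ it is strictly negative, while on $U\cap\{r>0\}$ the real part of $(2P-1)\Psi$ is strictly positive by \eqref{E:delta}. Near $N$ we have $|u-\chi Pu|=|(1-P)u|\le|\Psi u|$. Since $L$ is compact, we conclude that
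\begin{equation}\label{E:Psi}
   |u-\chi Pu|\ \le\ C\,|\Psi u|\qquad\text{for all }u\in\Sigma_x,\ x\in L.
\end{equation}

\subsection{The coupling}
Let $t\ge1$ be a parameter. From now on $C$ stands for various constants \emph{independent of $t$}. Let $f$ be the function equal to $t^2$ on $L$ and to $1$ elsewhere, and set
\[
   T_\pm\ :=\ D\pm if\Psi .
\]
The difference between $T_\pm$ and $D\pm i\Phi$ is a bounded multiplication operator supported in $L$. Hence $T_\pm$ is closed on $\Dom(D\pm i\Phi)$, has $C_c^\infty(M,\Sigma)$ as a core, and satisfies $T_\pm^*=T_\mp$.

The Gaussian $g(r)=\pi^{-1/4}t^{1/2}e^{-t^2r^2/2}$ satisfies
\begin{equation}\label{E:g}
   g'=-t^2rg,\qquad \|g\|=1,\qquad \|rg\|\le t^{-1},\qquad \lim_{t\to\infty}\|\chi g\|=1 .
\end{equation}
Define $J_\pm:L^2(N,E^\pm)\to L^2(M,\Sigma)$ by $J_\pm w:=\chi g\,w$. Then
\[
   J_\pm^*u\ =\ \int g\,(\chi Pu)^\pm\,dr,
\]
where the superscript denotes the component in $E^\pm$. The \emph{coupled operators} are
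\[
   G_\pm\ :=\ \begin{pmatrix}T_\pm& tJ_\mp\\[2pt] tJ_\pm^*& -D_{N+}^\mp\end{pmatrix}.
\]
They map $\Dom T_\pm\oplus\Dom D_{N+}^\mp$ to $L^2(M,\Sigma)\oplus L^2(N,E^\pm)$, and $G_+^*=G_-$.

\begin{proposition}\label{P:vanishing}
If $t$ is large enough, then $\ker G_+=0$ and $\ker G_-=0$.
\end{proposition}

\subsection{Proof of Theorem~\ref{T:main}}
The operator $G_0=(D+i\Phi)\oplus(-D_{N+}^-)$ is $\tau$-Fredholm of index $\ind_\tau B_\Phi-\ind_\tau D_{N+}$. The difference $R=G_+-G_0$ is $A$-linear and bounded on $L^2$. If $\phi\in C_c^\infty(M)$ equals $1$ on $L$, then $R=R\circ(\phi\oplus1)$. So $R$ is $\tau$-compact on $\Dom G_0$ by \eqref{E:Rellich}. For large $t$, Breuer's theorem and Proposition~\ref{P:vanishing} give
\[
   \ind_\tau B_\Phi-\ind_\tau D_{N+}\ =\ \dim_\tau\ker G_+-\dim_\tau\ker G_-\ =\ 0 .
\]
\hfill$\square$

\section{Vanishing of the kernels}\label{S:vanishing}

Proposition~\ref{P:vanishing} rests on two estimates. The first says that the Gaussian embedding nearly intertwines our operators. The second says that approximate solutions of $T_\pm u=0$ are controlled by their Gaussian component. We state both, deduce the proposition, and then prove them.

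\begin{lemma}\label{L:intertwine}
If $w\in\Dom D_{N+}^\pm$, then $J_\pm w\in\Dom T_\pm$ and
\[
   \big\|T_\pm J_\pm w-J_\mp D_{N+}^\pm w\big\|\ \le\ C\big(\|w\|+t^{-1}\|D_{N+}^\pm w\|\big).
\]
\end{lemma}

\begin{lemma}\label{L:concentrate}
For large $t$ and all $u\in\Dom T_\pm$,
\[
   \|u\|_L\ \le\ C\big(\|J_\pm^*u\|+t^{-1}\|T_\pm u\|\big),\qquad
   \|u\|_{M\setminus L}\ \le\ C\big(\|T_\pm u\|+\|u\|_L\big).
\]
\end{lemma}

\subsection{Proof of Proposition~\ref{P:vanishing}}
Let $(u,w)\in\ker G_\pm$, that is,
\begin{equation}\label{E:kernel}
   T_\pm u=-t\,J_\mp w,\qquad D_{N+}^\mp w=t\,J_\pm^*u .
\end{equation}
Set $m:=\big(\|J_\mp w\|^2+\|J_\pm^*u\|^2\big)^{1/2}$. For large $t$ we have $\|w\|\le2m$ by \eqref{E:g}. The section $e:=T_\mp J_\mp w-J_\pm D_{N+}^\mp w$ is supported in $L$. Inserting \eqref{E:kernel} into the two lemmas gives $\|e\|\le Cm$ and $\|u\|_L\le Cm$. On the other hand, \eqref{E:kernel} also gives
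\[
   (u,e)\ =\ (T_\pm u,J_\mp w)-(J_\pm^*u,D_{N+}^\mp w)\ =\ -t\,m^2 .
\]
Thus $tm^2\le Cm^2$, which forces $m=0$ once $t>C$. Then $w=0$, $u|_L=0$ and $T_\pm u=0$. The second inequality of Lemma~\ref{L:concentrate} now shows that $u=0$.
\hfill$\square$

\subsection{Proof of Lemma~\ref{L:intertwine}}
Since $T_\pm$ is closed, it suffices to consider smooth $w$. On sections of $E$ over $\supp\chi$ we have $f\Psi=t^2r$, and therefore
\begin{equation}\label{E:local}
   T_\pm\ =\ \gamma\partial_r\pm it^2r+D(r).
\end{equation}
As $\gamma w=\pm iw$ and $g'=-t^2rg$, the operator $\gamma\partial_r\pm it^2r$ annihilates $gw$. Hence
\[
   T_\pm J_\pm w-J_\mp D_{N+}^\pm w\ =\ \pm i\chi'g\,w+\chi g\,\big(D(r)-D_{N+}\big)w .
\]
Now apply \eqref{E:collar} and \eqref{E:g}.
\hfill$\square$

\subsection{Proof of Lemma~\ref{L:concentrate}}
We may assume that $u\in C_c^\infty(M,\Sigma)$. Put $v:=\chi Pu$. We estimate $u-v$ and $v$ separately.

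\smallskip
\emph{The estimate of $u-v$.} Expand $f^{-1}|Du\pm if\Psi u|^2$. The factor $f$ cancels in the cross term, so integration by parts yields
\begin{equation}\label{E:weighted}
   \|f^{-1/2}T_\pm u\|^2\ =\ \|f^{-1/2}Du\|^2+\|f^{1/2}\Psi u\|^2\pm\big(i[D,\Psi]u,u\big).
\end{equation}
On $L$ the bundle map $[D,\Psi]$ is bounded and $f=t^2$. Outside $L$ we have $f=1$ and $\Psi=\Phi$, so \eqref{E:admissible} applies. Since $f\ge1$, it follows that
\[
   t^2\|\Psi u\|_L^2+d\,\|u\|_{M\setminus L}^2\ \le\ \|T_\pm u\|^2+C\|u\|_L^2 .
\]
This proves the second inequality of the lemma. Together with \eqref{E:Psi} it also gives
\begin{equation}\label{E:outer}
   \|u-v\|_L\ \le\ Ct^{-1}\big(\|T_\pm u\|+\|u\|_L\big).
\end{equation}

\smallskip
\emph{The estimate of $v$.} View $v$ as a compactly supported section of $E$ over $N\times\RR$, and consider the model operator $\M_\pm:=\gamma\partial_r\pm it^2r+D_{N+}$. Because $D_{N+}$ is symmetric and anticommutes with $\gamma=i\alpha$,
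\[
   \|\M_\pm v\|^2\ =\ \|D_{N+}v\|^2+\big((-\partial_r^2+t^4r^2\mp t^2\alpha)v,\,v\big).
\]
The oscillator $-\partial_r^2+t^4r^2$ has simple eigenvalues $t^2,3t^2,5t^2,\dots$ and ground state $g$. So the operator in the last term vanishes on $g\otimes L^2(N,E^\pm)$ and is at least $2t^2$ on the orthogonal complement. The projection of $v$ to $g\otimes L^2(N,E^\pm)$ is $g\otimes J_\pm^*u$. Therefore
\begin{equation}\label{E:model}
   \|D_{N+}v\|\le\|\M_\pm v\|,\qquad \|v\|\ \le\ \|J_\pm^*u\|+t^{-1}\|\M_\pm v\| .
\end{equation}

By \eqref{E:local}, \eqref{E:collar}, \eqref{E:delta} and the first inequality in \eqref{E:model},
\[
   \|\M_\pm v-T_\pm v\|\ \le\ C_0\|v\|+\tfrac12\|\M_\pm v\| .
\]
Moreover, $\chi P$ commutes with $\Psi$ and with $c$. So $T_\pm v=\chi P\,T_\pm u+[D,\chi P]u$, where $[D,\chi P]$ is a bundle map supported in $L$ and independent of $t$. These two facts give $\|\M_\pm v\|\le C(\|T_\pm u\|+\|u\|_L)$.

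\smallskip
Adding \eqref{E:outer} to the second inequality in \eqref{E:model}, we arrive at
\[
   \|u\|_L\ \le\ \|J_\pm^*u\|+Ct^{-1}\big(\|T_\pm u\|+\|u\|_L\big).
\]
For $t\ge2C$ the term $Ct^{-1}\|u\|_L$ is absorbed by the left-hand side.
\hfill$\square$

\medskip
The proof of Theorem~\ref{T:main} is now complete.

\section{The $\Gamma$-index theorem}\label{S:Gamma}

For completeness we recall how \cite{BC2} passes from Theorem~\ref{T:main} to Galois covers. The additional input is Atiyah's theorem \cite{At}: if $Q$ is an elliptic operator on a closed manifold and $\widetilde Q$ is its lift to a Galois $\Gamma$-cover, then $\ind_\Gamma\widetilde Q=\ind Q$.

\subsection{Proof of Corollary~\ref{C:Gamma}}
Let $M_-$ be the sublevel set of a proper smooth function $M\to[0,\infty)$ at a regular value so large that $K$ lies in its interior. Let $N=\partial M_-$.

The flat bundle $H=\widetilde M\times_\Gamma l^2(\Gamma)$ is a Hilbert bundle of finite type over the group von Neumann algebra of $\Gamma$, which carries its canonical trace $\tau$. The standard isomorphism $L^2(\widetilde M,\widetilde\Sigma)\cong L^2(M,\Sigma\otimes H)$ takes $\dim_\Gamma$ to $\dim_\tau$, and lifted operators to operators twisted by $H$; see \cite[\S7]{Sch}. The same is true over $N$.

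In a flat local trivialization of $H$ the twisted operators are $D\otimes1$, $\Phi\otimes1$ and $D_{N+}\otimes1$. Hence $\Phi\otimes1$ is admissible with essential support $K$, so $\ind_\Gamma\widetilde{B_\Phi}$ is defined, and the twist of $D_{N+}$ serves as its hypersurface operator. Applying Theorem~\ref{T:main} to $\Sigma\otimes H$, Atiyah's theorem to $N$, and Theorem~\ref{T:main} to $\Sigma$, we obtain
\[
   \ind_\Gamma\widetilde{B_\Phi}\ =\ \ind_\Gamma\widetilde{D_{N+}}\ =\ \ind D_{N+}\ =\ \ind B_\Phi .
\]
\hfill$\square$

\end{document}
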